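\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\trans}{{\sf T}}
\newcommand{\EE}{{\rm E}}
\newcommand{\Op}{O_{\prec}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{\mathcal D}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The random matrix equivalent in kernel spectral clustering]{A short proof of the random matrix equivalent in kernel spectral clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Couillet and Benaych-Georges which approximates, in operator norm, the normalized Laplacian of a large dimensional Gaussian mixture by a spiked random matrix. Two exact identities do most of the work. A Schur complement removes the need to expand the degree matrix, and a rotation of two copies of the data reduces the quadratic term of the kernel to a matrix with independent Gaussian columns. The proof also shows that one constant in the original statement is wrong: $5/8$ must be replaced by $1/2$. We establish the corrected theorem under the original assumptions, with error $n^{-1/2+\varepsilon}$, and compute the asymptotic error of the uncorrected one.
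\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Given data $x_1,\ldots,x_n\in\RR^p$ and a function $f$, kernel spectral clustering \cite{VON07} looks for classes in the eigenvectors of
\begin{align*}
L\triangleq nD^{-\frac12}KD^{-\frac12},\qquad K\triangleq\left\{f\left(\frac1p\|x_i-x_j\|^2\right)\right\}_{i,j=1}^n,\qquad D\triangleq\diag(K1_n).
\end{align*}
The pair $(n,D^{\frac12}1_n)$ is always an eigenpair of $L$. Removing it leaves
\begin{align}
\label{eq:L'}
L'\triangleq L-n\frac{D^{\frac12}1_n1_n^\trans D^{\frac12}}{1_n^\trans D1_n}.
\end{align}
For Gaussian mixtures with $p$ and $n$ of the same order, Couillet and Benaych-Georges \cite[Theorem~1]{CBG16} approximate $L'$ by an explicit spiked random matrix $\hat L'$. Their analysis of the isolated eigenvalues and eigenvectors rests on this theorem, which is the subject of the present article.

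The known argument has two laborious parts. The first is algebraic. In \cite{CBG16}, the quantities $K$, $D^{-\frac12}$, $D^{\frac12}1_n$ and $(1_n^\trans D1_n)^{-1}$ are each expanded over three orders of magnitude. The expansions are then multiplied, and the terms of norm $n$ and $\sqrt n$ are found to cancel.

The second is probabilistic: the entrywise square of the off-diagonal Gram matrix must be compared to its mean in operator norm. This is done in \cite{CBG16} by bounding the centered entries by $n^{-\frac32}$. They are in general of order $n^{-1}$, so a further argument is needed. For identically distributed data, El~Karoui \cite{ELK10} provides one through a case analysis of the trace of a fourth power. Kaushik, Romberg and Muthukumar \cite{KRM25} replace such counting by the decoupling theorem for $U$-statistics and the noncommutative Khintchine inequality; see \cite{FZ26,MM26} for recent uses of this method together with double centering.

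We replace each part by an identity. The only outside results we use are two textbook Gaussian bounds, recalled in the appendix. The entrywise Taylor expansion of $K$ is that of \cite{ELK10,CBG16}. Absorbing row and column fluctuations into a rank-one product appears, for distance matrices, in \cite[Section~2.2]{CD19}. Rotating two independent Gaussian copies is a classical device of Maurey and Pisier \cite{PIS86} and of Gaussian decoupling \cite{AG93}; it is combined with a covering argument in \cite{FM19} for kernel matrices in another scaling. What we add is the use of these ideas in Lemmas~\ref{lem:square} and~\ref{lem:deflation}, and the correction described in the next section.

\medskip

{\it Notations:} We write $\|\cdot\|$ for the Euclidean and operator norms, $\circ$ for the entrywise product, $1_n$ for the all-ones vector, and $\diag(v)$ for the diagonal matrix with diagonal $v$. The symbols $\kappa$ and $\kappa_q$ denote constants independent of $n$, which may change from line to line. Statements quoted from \cite{CBG16} refer to its arXiv text.

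\section{Motivation and statement of main results}
\label{sec:motivation}

In large dimensions, $K$ is close to a constant matrix. Its largest fluctuations, of operator norm $\sqrt n$, come from the lengths of the data vectors, and they can be absorbed into the rank-one part instead of being carried through the calculation. This leads to a proof in three steps:
\begin{enumerate}
\item[(1)] the entrywise square of the off-diagonal Gram matrix is close to its mean (Lemma~\ref{lem:square});
\item[(2)] as a result, $K/f(\tau)=vv^\trans+R$, where $\tau$ is the typical value of $\frac1p\|x_i-x_j\|^2$, $v$ is entrywise close to $1_n$, and $R$ is explicit and of order one;
\item[(3)] for \emph{any} matrix of this form, $L'$ is close to $PRP$, with $P$ the centering projector (Lemma~\ref{lem:deflation}).
\end{enumerate}
We never divide by $f'(\tau)$ in these steps, so the case $f'(\tau)\to0$ needs no separate treatment.

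The outcome differs from \cite[Theorem~1]{CBG16} in one constant: where that statement has $\frac{5f'(\tau)}{8f(\tau)}$, we find $\frac{f'(\tau)}{2f(\tau)}$. \emph{As printed, the statement is false in general}, so it is the corrected one that we prove (Theorem~\ref{th:main}). Proposition~\ref{prop:printed} determines exactly when the printed version holds, and Section~\ref{sec:special} gives a counterexample that does not rely on Theorem~\ref{th:main}.

\section{Preliminaries}
\label{sec:preliminaries}

We keep the model and notations of \cite{CBG16}. The number $k$ of classes is fixed, class $a$ has $n_a$ members, and $a(i)$ is the class of $x_i$. The data are
\begin{align*}
x_i=\mu_{a(i)}+\sqrt p\,w_i,\qquad w_i\sim\mathcal N(0,p^{-1}C_{a(i)})\ \text{independent},
\end{align*}
with $C_1,\ldots,C_k$ nonnegative definite. Put $c_a\triangleq n_a/n$, $c\triangleq\{c_a\}_{a=1}^k$, and
\begin{align*}
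\mu_a^\circ\triangleq\mu_a-\sum_{b=1}^kc_b\mu_b,\qquad C_a^\circ\triangleq C_a-\sum_{b=1}^kc_bC_b,\qquad\tau\triangleq\frac2p\sum_{b=1}^kc_b\tr C_b.
\end{align*}

\begin{assumption}[Growth Rate]
\label{ass:growth}
As $n\to\infty$, the ratios $p/n$ and $c_a$ stay bounded away from $0$ and $\infty$, while $\|\mu_a^\circ\|$, $\|C_a\|$ and $n^{-\frac12}\tr C_a^\circ$ stay bounded above.
\end{assumption}

Since $\sum_ac_a\tr C_a^\circ=0$, the last bound is in fact two-sided. The sequence $\tau$ is bounded, but it is not assumed to converge or to stay away from zero.

\begin{assumption}[Kernel function]
\label{ass:f}
The map $f:\RR_+\to\RR_+$ is of class $C^3$ near the values of $\tau$, and $\liminf_nf(\tau)>0$.
\end{assumption}

Here ``near'' means on a neighborhood, in $\RR_+$, of the closure of the set of these values. This makes Taylor remainders uniform in $n$, as is also needed in \cite{CBG16}.

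Let $J\in\RR^{n\times k}$ have entries $J_{ia}=1$ if $a(i)=a$ and $J_{ia}=0$ otherwise, and define
\begin{gather*}
M\triangleq[\mu_1^\circ,\ldots,\mu_k^\circ],\qquad t\triangleq\left\{\frac{\tr C_a^\circ}{\sqrt p}\right\}_{a=1}^k,\qquad T\triangleq\left\{\frac{\tr C_a^\circ C_b^\circ}p\right\}_{a,b=1}^k,\qquad P\triangleq I_n-\frac1n1_n1_n^\trans,\\
W\triangleq[w_1,\ldots,w_n],\qquad\Phi\triangleq PW^\trans M,\qquad\psi\triangleq\left\{\|w_i\|^2-\EE\|w_i\|^2\right\}_{i=1}^n.
\end{gather*}

For a random scalar, vector or matrix $X$, we write $X=\Op(\eta_n)$ if, for all $\varepsilon,d>0$,
\begin{align*}
\mathbb P\left(\|X\|>n^\varepsilon\eta_n\right)\leq n^{-d}\quad\text{for all large }n.
\end{align*}
When $X$ carries indices $i,j$, the bound is required to be uniform in them.

\section{Main Results}
\label{sec:main}

\begin{theorem}[Random Matrix Equivalent]
\label{th:main}
Under Assumptions~\ref{ass:growth} and~\ref{ass:f}, define
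\begin{align*}
\theta\triangleq\frac{f'(\tau)}{2f(\tau)}-\frac{f''(\tau)}{2f'(\tau)},\qquad F(\tau)\triangleq\frac{f(0)-f(\tau)+\tau f'(\tau)}{2f'(\tau)},
\end{align*}
and
\begin{align*}
\hat L'&\triangleq-2\frac{f'(\tau)}{f(\tau)}\left(PW^\trans WP+UBU^\trans\right)+2\frac{f'(\tau)}{f(\tau)}F(\tau)I_n,\\
U&\triangleq\left[\frac1{\sqrt p}J,\Phi,\psi\right],\qquad
B\triangleq\begin{bmatrix}B_{11}&I_k-1_kc^\trans&\theta t\\ I_k-c1_k^\trans&0&0\\ \theta t^\trans&0&\theta\end{bmatrix},\\
B_{11}&\triangleq M^\trans M+\theta tt^\trans-\frac{f''(\tau)}{f'(\tau)}T+\frac pnF(\tau)1_k1_k^\trans,
\end{align*}
with $\hat L'$ extended by continuity when $f'(\tau)=0$. Then
\begin{align*}
L'=\hat L'+\Op(n^{-\frac12}).
\end{align*}
In particular, $\|L'-\hat L'\|\to0$ almost surely.
\end{theorem}

\begin{remark}[A compact form of $\hat L'$]
Introduce the bounded scalars
\begin{align*}
\alpha\triangleq\frac{f'(\tau)}{f(\tau)},\qquad\beta\triangleq\frac{f''(\tau)}{f(\tau)},\qquad\gamma\triangleq\frac{f(0)}{f(\tau)}-1+\alpha\tau,
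\end{align*}
together with $Y\triangleq W+\frac1{\sqrt p}MJ^\trans$ and $s\triangleq\psi+\frac1{\sqrt p}Jt$. We check in Section~\ref{sec:proof} that
\begin{align}
\label{eq:compact}
\hat L'=-2\alpha PY^\trans YP+(\beta-\alpha^2)ss^\trans+\frac{2\beta}pJTJ^\trans+\gamma P.
\end{align}
This expression also gives the continuous extension to $f'(\tau)=0$.
\end{remark}

Let $\hat L'_{5/8}$ be the matrix of \cite[Theorem~1]{CBG16}. It is defined like $\hat L'$, with $\frac{5f'(\tau)}{8f(\tau)}-\frac{f''(\tau)}{2f'(\tau)}$ in place of $\theta$.

\begin{proposition}[The printed constant]
\label{prop:printed}
Under Assumptions~\ref{ass:growth} and~\ref{ass:f},
\begin{align*}
\left\|L'-\hat L'_{5/8}\right\|=\frac{\alpha^2}4\sum_{a=1}^k\frac{n_a}p\left(t_a^2+\frac2p\tr C_a^2\right)+\Op(n^{-\frac12}).
\end{align*}
\end{proposition}

The printed statement thus holds exactly when the deterministic term on the right tends to zero, for instance when $f'(\tau)\to0$. In all such cases it follows from Theorem~\ref{th:main}.

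\begin{remark}[Origin of the discrepancy]
To first order, $\sqrt{nf(\tau)}D^{-\frac12}$ equals $I_n-\frac\alpha2\diag(s)$. Placing this correction on \emph{both} sides of the leading term $1_n1_n^\trans$ of $K/f(\tau)$ produces $\frac{\alpha^2}4ss^\trans$. This product is absent from the expansion of $L$ displayed in \cite{CBG16}, and it is precisely $\hat L'-\hat L'_{5/8}$.
\end{remark}

\section{Special case: the Gaussian kernel}
\label{sec:special}

The printed constant can be ruled out by positivity alone. Take $k=1$, $C_1=I_p$, $n=16p$ and $f(x)=\exp(-x/2)$. Then $\tau=2$ and
\begin{align*}
\hat L'_{5/8}=PW^\trans WP+(e-2)P-\frac1{16}\psi\psi^\trans.
\end{align*}
We have $\EE\|\psi\|^2=2n/p=32$, so that $\EE\|P\psi\|^2\leq32$ and $\EE\|\psi\|^4\geq32^2$. Changing the sign of any $w_i$ leaves $\psi$ unchanged, whence
\begin{align*}
\EE\|WP\psi\|^2=\sum_{i=1}^n\EE\left[(P\psi)_i^2(1+\psi_i)\right]\leq32+o(1).
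\end{align*}
Therefore
\begin{align*}
\limsup_n\EE\left[\psi^\trans\hat L'_{5/8}\psi\right]\leq32+32(e-2)-64=32(e-3)<0.
\end{align*}
On the other hand, $K$ is nonnegative definite for this kernel, and hence so are $L$ and $L'$. If $\|L'-\hat L'_{5/8}\|$ tended to zero, the negative part of $\psi^\trans\hat L'_{5/8}\psi$ would tend to zero in probability. It would then also do so in mean, since all moments of $\|W\|$ and $\|\psi\|$ are bounded (Lemmas~\ref{lem:poly} and~\ref{lem:norm}). This is a contradiction.

\section{Concluding Remarks}

The corrected coefficient has a simple meaning, namely $\beta-\alpha^2=(\log f)''(\tau)$. The term $ss^\trans$ of \eqref{eq:compact}, which carries the traces $t$, is therefore absent for every Gaussian kernel. The same combination of derivatives, and its vanishing for Gaussian kernels, were found by Mai and Couillet \cite{MC18} in the scores of semi-supervised learning.

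The formulas of \cite{CBG16} for isolated eigenvalues and eigenvectors are derived from the equivalent matrix and inherit its constant, which should be changed there as well. We have not otherwise re-examined those results.

\section{Proofs}

\subsection{Preliminary definitions and remarks}

The notation $\Op$ is compatible with sums and products. By the union bound, if all entries are $\Op(\eta_n)$, then a diagonal matrix is $\Op(\eta_n)$, a vector of $\RR^n$ is $\Op(\sqrt n\eta_n)$, and an $n\times n$ matrix is $\Op(n\eta_n)$. By Markov's inequality,
\begin{align}
\label{eq:markov}
\EE\|X\|^q\leq\kappa_qn^2\eta_n^q\ \text{ for all }q\geq2\quad\Longrightarrow\quad X=\Op(\eta_n).
\end{align}
By the Borel--Cantelli lemma, $X=\Op(n^{-\frac12})$ implies $X\to0$ almost surely.

The columns of $Y$ are $y_i=w_i+m_i$, where $m_i\triangleq\mu^\circ_{a(i)}/\sqrt p$, and the entries of $s$ are $s_i=\|w_i\|^2-\tau/2$. For a matrix $Z$, let $G(Z)$ be $Z^\trans Z$ with its diagonal set to zero, and put $G\triangleq G(W)$. For $i\neq j$,
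\begin{align}
\label{eq:second}
\EE\psi_i^2=\frac2{p^2}\tr C_{a(i)}^2\leq\frac\kappa n,\qquad\EE G_{ij}^2=\frac1{p^2}\tr C_{a(i)}C_{a(j)}\leq\frac\kappa n.
\end{align}
Moreover, $\EE(w_i^\trans m_j)^2\leq\kappa/n^2$ and $|m_i^\trans m_j|\leq\kappa/n$ for all $i,j$. Since $c^\trans t=0$, the sum $1_n^\trans s=1_n^\trans\psi$ is centered, with bounded variance. Lemma~\ref{lem:poly} and \eqref{eq:markov} thus give, for all $i,j$,
\begin{align}
\label{eq:basic}
s_i,\ G_{ij}=\Op(n^{-\frac12}),\qquad y_i^\trans y_j=w_i^\trans w_j+\Op(n^{-1}),\qquad1_n^\trans s=\Op(1).
\end{align}
Finally, $\EE\|W\|^q\leq\kappa_q$ by Lemma~\ref{lem:norm}, so that $W$, $Y$ and $G$ are $\Op(1)$, as is $s$.

\subsection{Two lemmas}

\begin{lemma}[Entrywise square]
\label{lem:square}
We have $G\circ G=\EE[G\circ G]+\Op(n^{-\frac12})$.
\end{lemma}

\begin{proof}
Let $Z,Z'$ be independent copies of $W$. Then $(Z\pm Z')/\sqrt2$ are also independent copies of $W$; call $G_\pm$ their images under $G(\cdot)$. Factoring the difference of squares gives
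\begin{align*}
G_+\circ G_+-G_-\circ G_-=\left(G(Z)+G(Z')\right)\circ\left(Z^\trans Z'+Z'^\trans Z\right).
\end{align*}
Up to transposition and exchange of $Z$ and $Z'$, each of the four terms on the right is $N\triangleq G(Z)\circ(Z^\trans Z')$. By Jensen's inequality applied to $G_-$,
\begin{align*}
\EE\left\|G\circ G-\EE[G\circ G]\right\|^q\leq4^q\,\EE\|N\|^q.
\end{align*}
The $j$-th column of $N$ is $\diag(g_j)Z^\trans z_j'$, where $g_j$ and $z'_j$ are the $j$-th columns of $G(Z)$ and $Z'$. Conditionally on $Z$, these columns are independent centered Gaussian vectors, with covariances of norm at most $\frac\kappa n\|Z\|^2\max_{i,l}G(Z)_{il}^2$. By Lemma~\ref{lem:norm}, then Cauchy--Schwarz, \eqref{eq:second} and Lemma~\ref{lem:poly},
\begin{align*}
\EE\|N\|^q\leq\kappa_q\,\EE\Big[\|W\|^q\max_{i,l}|G_{il}|^q\Big]\leq\kappa_q\sum_{i,l}\left(\EE\|W\|^{2q}\,\EE|G_{il}|^{2q}\right)^{\frac12}\leq\kappa_qn^2n^{-\frac q2}.
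\end{align*}
We conclude with \eqref{eq:markov}.
\end{proof}

\begin{lemma}[Deflation]
\label{lem:deflation}
Let $K=vv^\trans+R$ be any symmetric random $n\times n$ matrix with $v_i=1+\Op(n^{-\frac12})$ and $R=\Op(1)$. Then the matrix \eqref{eq:L'} built from $K$ satisfies
\begin{align*}
L'=PRP+\Op(n^{-\frac12}).
\end{align*}
\end{lemma}

\begin{proof}
We have $K1_n=(v^\trans1_n)v+R1_n$, and the entries of $R1_n$ are at most $\sqrt n\|R\|$ in absolute value. Hence $D/n=I_n+\Op(n^{-\frac12})$. In particular, $D$ is positive definite outside an event of probability smaller than any power of $1/n$. Since $D1_n=K1_n$,
\begin{align*}
L'=(D/n)^{-\frac12}S(D/n)^{-\frac12},\qquad S\triangleq K-\frac{K1_n1_n^\trans K}{1_n^\trans K1_n},
\end{align*}
and it suffices to prove that $S=PRP+\Op(n^{-\frac12})$. Consider the oblique projector
\begin{align*}
Q\triangleq I_n-\frac{1_nv^\trans}{v^\trans1_n}=P+\Op(n^{-\frac12}).
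\end{align*}
From $S1_n=0$ we get $S=Q^\trans SQ$, and from $Q^\trans v=0$ we get $Q^\trans K=Q^\trans R$. Thus
\begin{align*}
S=Q^\trans RQ-\frac{Q^\trans R1_n1_n^\trans RQ}{1_n^\trans K1_n}.
\end{align*}
The numerator is $\Op(n)$ and the denominator is $\tr D=n^2(1+\Op(n^{-\frac12}))$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

\subsubsection{Expansion of $K$}

Let $u_i\triangleq\|y_i\|^2-\tau/2$, so that $u_i=s_i+\Op(n^{-1})$. For $i\neq j$, by \eqref{eq:basic},
\begin{align*}
\frac1p\|x_i-x_j\|^2-\tau=u_i+u_j-2y_i^\trans y_j=s_i+s_j-2G_{ij}+\Op(n^{-1})=\Op(n^{-\frac12}).
\end{align*}
Taylor's formula, with the first expression in the linear term and the second in the quadratic term, gives
\begin{align*}
\frac{K_{ij}}{f(\tau)}=1+\alpha(u_i+u_j-2y_i^\trans y_j)+\frac\beta2(s_i+s_j-2G_{ij})^2+\Op(n^{-\frac32}).
\end{align*}
Now set $v_i\triangleq1+\alpha u_i+\frac\beta2s_i^2=1+\Op(n^{-\frac12})$. Since
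\begin{align*}
v_iv_j=1+\alpha(u_i+u_j)+\frac\beta2(s_i^2+s_j^2)+\alpha^2s_is_j+\Op(n^{-\frac32}),
\end{align*}
we obtain, for $i\neq j$,
\begin{align}
\label{eq:entry}
\frac{K_{ij}}{f(\tau)}=v_iv_j+(\beta-\alpha^2)s_is_j-2\alpha y_i^\trans y_j+2\beta G_{ij}^2-2\beta(s_i+s_j)G_{ij}+\Op(n^{-\frac32}).
\end{align}
For $i=j$, the left side is $f(0)/f(\tau)$ and the right side is $1-\alpha\tau+\Op(n^{-\frac12})$, so they differ by $\gamma+\Op(n^{-\frac12})$.

We pass to matrices. The remainders in \eqref{eq:entry} form a matrix which is $\Op(n^{-\frac12})$. So do the terms $(s_i+s_j)G_{ij}$, which form $\diag(s)G+G\diag(s)$. By Lemma~\ref{lem:square} and \eqref{eq:second},
\begin{align*}
G\circ G=\frac1pJ\tilde TJ^\trans+\Op(n^{-\frac12}),\qquad\tilde T\triangleq\left\{\frac1p\tr C_aC_b\right\}_{a,b=1}^k,
\end{align*}
because the diagonal of $\frac1pJ\tilde TJ^\trans$ is at most $\kappa/n$. Altogether, $K/f(\tau)=vv^\trans+R$ with
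\begin{align*}
R=-2\alpha Y^\trans Y+(\beta-\alpha^2)ss^\trans+\frac{2\beta}pJ\tilde TJ^\trans+\gamma I_n+\Op(n^{-\frac12})=\Op(1).
\end{align*}

\subsubsection{From $K$ to $L'$}

Dividing $K$ by $f(\tau)$ does not change $L'$, so Lemma~\ref{lem:deflation} yields $L'=PRP+\Op(n^{-\frac12})$. By \eqref{eq:basic}, $Ps=s+\Op(n^{-\frac12})$. From $PJ=J(I_k-1_kc^\trans)$ we get $PJ\tilde TJ^\trans P=JTJ^\trans$. Hence $L'$ equals the right side of \eqref{eq:compact} up to $\Op(n^{-\frac12})$.

\subsubsection{Identification of $\hat L'$}

It remains to check the identity \eqref{eq:compact}. Since $Mc=0$, we have $\Phi c=0$ and $YP=WP+\frac1{\sqrt p}MJ^\trans$, so that
\begin{align*}
PY^\trans YP=PW^\trans WP+\frac1{\sqrt p}\left(\Phi J^\trans+J\Phi^\trans\right)+\frac1pJM^\trans MJ^\trans.
\end{align*}
For $f'(\tau)\neq0$, multiplying out the blocks of $UBU^\trans$ and using $J1_k=1_n$ then gives
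\begin{align}
\label{eq:blocks}
PW^\trans WP+UBU^\trans=PY^\trans YP+\theta ss^\trans-\frac\beta{\alpha p}JTJ^\trans+\frac{F(\tau)}n1_n1_n^\trans.
\end{align}
As $-2\alpha\theta=\beta-\alpha^2$ and $2\alpha F(\tau)=\gamma$, this is \eqref{eq:compact}. It extends to $f'(\tau)=0$ by continuity, and the theorem is proved. \qed

\subsection{Proof of Proposition~\ref{prop:printed}}

Identity \eqref{eq:blocks} holds whatever the value given to $\theta$. Replacing $\theta$ by $\theta+\alpha/8$ shows that $\hat L'_{5/8}=\hat L'-\frac{\alpha^2}4ss^\trans$. By Theorem~\ref{th:main},
\begin{align*}
\|L'-\hat L'_{5/8}\|=\frac{\alpha^2}4\|s\|^2+\Op(n^{-\frac12}).
\end{align*}
By \eqref{eq:second}, the mean of $\|s\|^2$ is $\sum_a\frac{n_a}p(t_a^2+\frac2p\tr C_a^2)$. The $s_i$ being independent, its variance is at most $\sum_i\EE s_i^4\leq\kappa/n$. Since $\|s\|^2$ is a polynomial of degree at most four in $W$, Lemma~\ref{lem:poly} and \eqref{eq:markov} show that it equals its mean up to $\Op(n^{-\frac12})$. \qed

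\appendix

\section*{Appendix: concentration lemmas}

The first lemma is the equivalence of moments for Gaussian polynomials \cite[Theorem~5.10]{JAN97}.

\begin{lemma}
\label{lem:poly}
Let $X$ be a real polynomial of degree at most four in a Gaussian vector of any dimension. Then $\EE|X|^q\leq\kappa_q(\EE X^2)^{q/2}$ for all $q\geq2$, where $\kappa_q$ depends only on $q$.
\end{lemma}

The second is the usual bound on the norm of a Gaussian matrix.

\begin{lemma}
\label{lem:norm}
Let $Z\in\RR^{m\times n}$ have independent centered Gaussian columns, with covariances $\Sigma_j$ satisfying $\|\Sigma_j\|\leq\sigma^2$. Then $\EE\|Z\|^q\leq\kappa_q\sigma^q(m+n)^{q/2}$ for all $q\geq2$, where $\kappa_q$ depends only on $q$.
\end{lemma}

\begin{proof}
If $\Gamma\in\RR^{m\times n}$ has independent standard Gaussian entries, then $\mathbb P(\|\Gamma\|>\sqrt m+\sqrt n+x)\leq e^{-x^2/2}$ for $x\geq0$ \cite[Theorem~II.13]{DS01}, which gives the result for $\sigma\Gamma$. In general, take $Z'$ independent of $Z$, with independent columns of laws $\mathcal N(0,\sigma^2I_m-\Sigma_j)$. Then $Z+Z'$ has the law of $\sigma\Gamma$, and $\EE\|Z\|^q\leq\EE\|Z+Z'\|^q$ by Jensen's inequality.
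\end{proof}

\begin{thebibliography}{KRM25}

\bibitem[AG93]{AG93}
Arcones, M.~A., Gin\'e, E., 1993. On decoupling, series expansions, and tail behavior of chaos processes. Journal of Theoretical Probability 6~(1), 101--122.

\bibitem[CD19]{CD19}
Cohen-Steiner, D., De~Vitis, A.~C., 2019. Spectral properties of radial kernels and clustering in high dimensions. arXiv:1906.10583.

\bibitem[CB16]{CBG16}
Couillet, R., Benaych-Georges, F., 2016. Kernel spectral clustering of large dimensional data. Electronic Journal of Statistics 10~(1), 1393--1454. arXiv:1510.03547.

\bibitem[DS01]{DS01}
Davidson, K.~R., Szarek, S.~J., 2001. Local operator theory, random matrices and Banach spaces. In: Handbook of the Geometry of Banach Spaces, Vol.~I. North-Holland, 317--366.

\bibitem[EK10]{ELK10}
El~Karoui, N., 2010. The spectrum of kernel random matrices. The Annals of Statistics 38~(1), 1--50.

\bibitem[FM19]{FM19}
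Fan, Z., Montanari, A., 2019. The spectral norm of random inner-product kernel matrices. Probability Theory and Related Fields 173, 27--85.

\bibitem[FZ26]{FZ26}
Fernandez~V, M., Zhu, Y., 2026. Spectral concentration and recovery in sparse high-dimensional random geometric graphs. arXiv:2607.14304.

\bibitem[J97]{JAN97}
Janson, S., 1997. Gaussian Hilbert Spaces. Cambridge University Press.

\bibitem[KRM25]{KRM25}
Kaushik, C., Romberg, J., Muthukumar, V., 2025. A general technique for approximating high-dimensional empirical kernel matrices. arXiv:2511.03892.

\bibitem[MC18]{MC18}
Mai, X., Couillet, R., 2018. A random matrix analysis and improvement of semi-supervised learning for large dimensional data. Journal of Machine Learning Research 19. arXiv:1711.03404.

\bibitem[MM26]{MM26}
Mao, C., Muthukumar, V., 2026. Recovery of latent inner products from an anisotropic Gaussian random geometric graph. arXiv:2607.23723.

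\bibitem[P86]{PIS86}
Pisier, G., 1986. Probabilistic methods in the geometry of Banach spaces. In: Probability and Analysis, Lecture Notes in Mathematics 1206. Springer, 167--241.

\bibitem[V07]{VON07}
Von~Luxburg, U., 2007. A tutorial on spectral clustering. Statistics and Computing 17~(4), 395--416.

\end{thebibliography}

\end{document}
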